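\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\M}{{\mathcal M}_\xi}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}_X}
\newcommand{\qi}{{\mathbf i}}
\newcommand{\qj}{{\mathbf j}}
\newcommand{\qk}{{\mathbf k}}
\newcommand{\SO}{{\rm SO}(3)}
\newcommand{\SU}{{\rm SU}(2)}
\newcommand{\Uone}{{\rm U}(1)}

\begin{document}

\title[Chen--Ruan cohomology via quaternions]{Chen--Ruan
cohomology of a moduli space via quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short computation of the Chen--Ruan cohomology ring of the
moduli space of topologically nontrivial stable
$\text{PSL}(2,{\mathbb C})$--bundles on a compact Riemann surface of
genus $g\geq 2$. It rests on a normal form for tuples of unit
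quaternions. We recover the description of Biswas and Poddar, and
correct one constant and one product formula in it.
\end{abstract}

\maketitle

\section{Introduction}

Chen and Ruan \cite{CR} attached to every almost complex orbifold a
graded ring that enlarges its ordinary cohomology. For the quotient of
a manifold by a finite group, this ring is assembled from the fixed
point sets of the group elements (see also \cite{FG}). To compute it,
one must know these sets, how they meet, and how their cohomology is
related to that of the manifold. We treat a moduli space for which
a single normal form answers all three questions.

Throughout, $X$ is a compact connected Riemann surface, $g\geq 2$ is
its genus, and
$$
n\,:=\,g-1\, .
$$
Given a holomorphic line bundle $\xi$ of degree one on $X$, we write
$\M$ for the moduli space of rank two stable vector bundles with
determinant $\xi$. It is a connected projective manifold of complex
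dimension $3n$. The group
$$
\Gamma\,:=\,\text{Pic}^0(X)_2\,=\,\text{Hom}(\pi_1(X),\{\pm1\})
\,=\,H^1(X,\,{\mathbb Z}/2{\mathbb Z})
$$
acts on it by tensor product, and the orbifold $\M/\Gamma$
parametrizes the stable $\text{PSL}(2,{\mathbb C})$--bundles with
$w_2\neq 0$. The cup product on $\Gamma$, which is the Weil pairing,
will be denoted by $\mu$.

Let $\cS(L)\subset\M$ be the fixed point set of $L\in\Gamma$.
Cohomology has rational coefficients unless others are shown. By
definition,
$$
H^*_{CR}(\M/\Gamma)\,=\,\bigoplus_{L\in\Gamma}A(L)\, ,\qquad
A(L)\,:=\,H^{*-2\iota(L)}(\cS(L))^\Gamma\, .
$$
Here $\iota(L)=\sum\nu_r$, where $\exp(2\pi\sqrt{-1}\nu_r)$, with
$0\leq\nu_r<1$, are the eigenvalues of $L$ on the tangent space of $\M$
at a fixed point. The product $\star$ is recalled in Section
\ref{sec-ring} and determined in Theorem \ref{main}.

This ring was studied by Biswas and Poddar \cite{BP1}, who later
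extended their method to prime rank \cite{BP2}. Their calculation is
used by Das, Jiang and Tseng \cite{DJT} in the study of quantum
cohomology. It describes $\cS(L)$ by spectral curves and Prym
varieties, finds $\iota(L)$ by Riemann--Roch on a double cover, and
obtains $\cS(L)\cap\cS(L')$ by reconstructing a projective bundle from
a bundle of Lie algebras. The products then require a comparison of
determinant line bundles and the intersection formula of Thaddeus
\cite{Th1}.

None of these steps is needed here. We regard a point of $\M$ as a
tuple of unit quaternions. The points of $\cS(L)$ are then the tuples
$$
(t_1,\ldots,t_{2n},\qj,\qi)\, ,\qquad t_r\in\Uone\, .
$$
The degree shifts, the intersections, the groups $A(L)$ and the
restriction maps are read off from this expression in Sections
\ref{sec-fix}--\ref{sec-coh}. About $\M$ we assume only the
Narasimhan--Seshadri description, Newstead's generators of the
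cohomology, and the ampleness of the anticanonical class.

Two formulas of \cite{BP1} (we refer to the arXiv version) need
correction, and Theorem \ref{main} is the corrected statement. The
constant in the restriction formula must be doubled. Also, for
$g\geq 3$ the product of two classes of one twisted sector need not be
a multiple of a power of the degree two generator. The right formula
comes from an additional result, proved in Section \ref{sec-class}: the
Poincar\'e dual of $\cS(L)$ is the $n$--th power of the degree four
generator. Both points are explained in Section \ref{sec-comp}.

Several ingredients have earlier sources. Narasimhan and Ramanan
\cite{NR} identified $\cS(L)$ with a Prym variety; see also Andersen
and Masbaum \cite{AM} for these fixed point sets. The above torus of
tuples occurs as a critical manifold of a trace function in work of
Thaddeus \cite{Th2}. Counting $\cS(L)\cap\cS(L')$ as the fixed points
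of an involution of $\cS(L)$ is also done, on the Prym variety, in
\cite{Ks}. The sections used in Section \ref{sec-class} come from
Weitsman's proof of the Newstead conjecture \cite{We}.

\section{A normal form for the fixed point sets}\label{sec-fix}

Let ${\mathbb H}={\mathbb C}\oplus{\mathbb C}\qj$ be the quaternions,
${\mathbb H}_0$ the imaginary quaternions, and $S^2$ the unit sphere
of ${\mathbb H}_0$. We identify $\SU$ with the unit quaternions, so
that $\Uone=\SU\cap{\mathbb C}$. The group $\SO=\SU/\{\pm1\}$ acts on
$\mathbb H$ by conjugation, fixing real parts and rotating
${\mathbb H}_0$.

Choose a standard system of loops $a_1,b_1,\ldots,a_g,b_g$ on $X$,
based at a point $x_0$, and put
$$
R\,:=\,\Big\{\rho=(A_1,B_1,\ldots,A_g,B_g)\in\SU^{2g}\ \Big|\
\prod_{r=1}^g A_rB_rA_r^{-1}B_r^{-1}=-1\Big\}\, .
$$
This is a manifold on which $\SO$ acts freely. The theorem of
Narasimhan and Seshadri \cite{NS} gives a diffeomorphism
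$\M=R/\SO$ with the following standard properties (see \cite{AB},
\cite{Ne}, \cite{Go}).
\begin{enumerate}
\item[(i)] An element $L\in\Gamma$ multiplies $A_r$ by the sign
$L(a_r)$, and $B_r$ by the sign $L(b_r)$.

\item[(ii)] Each $\rho$ defines a homomorphism $\pi_1(X)\to\SO$, and
hence a flat bundle $V_\rho$ on $X$ with fiber ${\mathbb H}_0$. These
form a bundle $\mathcal V$ on $X\times\M$. Its complexification is the
bundle $\mathcal U$ of trace zero endomorphisms of a universal bundle.

\item[(iii)] Sending a variation $\dot\rho$ to the cocycle
$\dot\rho\rho^{-1}$ identifies $T_{[\rho]}\M$ with $H^1(X,V_\rho)$.
The skew form given by the cup product and the inner product of
${\mathbb H}_0$ is a nonzero real multiple of a K\"ahler form on $\M$.
\end{enumerate}

Fix a nontrivial $L\in\Gamma$. The mapping class group of $X$ acts on
$\Gamma$ through the full symplectic group, which is transitive on the
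nontrivial elements. So we may, and do, choose the loops in such a way
that $L(a_g)=-1$, while $L$ is $1$ on the other $2g-1$ loops. Then, for
any $L'\in\Gamma$,
\begin{equation}\label{weil}
\mu(L,L')\neq 0\quad\Longleftrightarrow\quad L'(b_g)=-1\, .
\end{equation}
For $t$ in the torus $T:=\Uone^{2n}$, define
$$
\rho_t\,:=\,(t_1,\ldots,t_{2n},\qj,\qi)\,\in\, R\, .
$$

\begin{lemma}\label{normal}
Suppose that $u\in S^2$ commutes with every entry of $\rho\in R$ other
than $A_g$. Then $(\rho,u)$ is conjugate to $(\rho_t,\qi)$ or to
$(\rho_t,-\qi)$ for some $t\in T$.
\end{lemma}

\begin{proof}
The centralizer of $u$ in $\SU$ is a circle, so the first $n$
commutators are trivial, and the equation of $R$ becomes
$A_gB_g=-B_gA_g$. Each of $A_g$ and $B_g$ is thus conjugate to its
negative, and so is imaginary. Anticommuting imaginary quaternions are
orthogonal. Hence a rotation takes $(A_g,B_g)$ to $(\qj,\qi)$. After
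this rotation $u$ commutes with $\qi$. Therefore $u=\pm\qi$, and the
first $2n$ entries lie in $\Uone$.
\end{proof}

\begin{proposition}\label{torus}
The map $t\mapsto[\rho_t]$ is a diffeomorphism from $T$ onto $\cS(L)$.
\end{proposition}

\begin{proof}
By (i), the point $[\rho]$ is fixed by $L$ if and only if some
$u\in\SU$ anticommutes with $A_g$ and commutes with the other entries.
For $\rho_t$ we can take $u=\qi$. Conversely, any such $u$ is
conjugate to $-u$, so it lies in $S^2$ and Lemma \ref{normal} applies.
Thus the image of the map is $\cS(L)$.

The pair $(\qj,\qi)$ has trivial stabilizer in $\SO$. Consequently the
map $\SO\times T\to R$, $(h,t)\mapsto h\cdot\rho_t$, is an injective
immersion, and $T\to R/\SO$ is an embedding.
\end{proof}

\begin{corollary}\label{shift}
The complex manifold $\cS(L)$ has dimension $n$, and $\iota(L)=n$.
\end{corollary}

\begin{proof}
The fixed point set of a holomorphic involution is a complex
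submanifold, and the involution acts as $-1$ on its normal bundle. By
Proposition \ref{torus}, the normal bundle has complex rank $2n$.
\end{proof}

From now on we identify $\cS(L)$ with $T$.

\section{Group action and intersections}

\begin{lemma}\label{action}
Take $L'\in\Gamma$, and let $\varepsilon\in\{\pm1\}^{2n}\subset T$ be
the list of its values on $a_1,b_1,\ldots,a_n,b_n$. Then $L'$ acts on
$\cS(L)$ by $t\mapsto\varepsilon t$ if $\mu(L,L')=0$, and by
$t\mapsto\varepsilon t^{-1}$ if $\mu(L,L')\neq 0$.
\end{lemma}

\begin{proof}
We use \eqref{weil}. In the first case $L'$ sends $\rho_t$ to
$(\varepsilon t,\pm\qj,\qi)$. Conjugation by $1$ or $\qi$ restores the
last two entries and fixes $\Uone$. In the second case $L'$ sends
$\rho_t$ to $(\varepsilon t,\pm\qj,-\qi)$. Conjugation by $\qj$ or
$\qk$ restores the last two entries and inverts $\Uone$.
\end{proof}

\begin{proposition}\label{inter}
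Let $L'\in\Gamma\setminus\{\cO,L\}$. Then $\cS(L)\cap\cS(L')$ is empty
if $\mu(L,L')=0$, and it consists of $4^n$ points otherwise.
\end{proposition}

\begin{proof}
The intersection is the set of fixed points of $L'$ in $T$. If
$\mu(L,L')=0$, then $\varepsilon\neq1$ because $L'\neq\cO,L$, so there
are none. Otherwise they are the $2^{2n}$ solutions of
$t^2=\varepsilon$.
\end{proof}

\section{Cohomology groups and restriction}\label{sec-coh}

\subsection{Cohomology of $\cS(L)/\Gamma$}

Put $W_L:=H^1(\cS(L))$. The $2n$ factors of $T$, in their given order,
provide a basis $x_1,y_1,\ldots,x_n,y_n$ of $H^1(T,{\mathbb Z})$, and
hence of $W_L$. Define
$$
\theta_L\,:=\,\sum_{r=1}^n x_ry_r\,\in\,\bigwedge\nolimits^2W_L\, .
$$

\begin{proposition}\label{sector}
We have $H^*(\cS(L))^\Gamma=\bigoplus_{m=0}^n\bigwedge^{2m}W_L$.
\end{proposition}

\begin{proof}
Translations act trivially on $H^*(T)=\bigwedge^*W_L$, and inversion
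acts on $\bigwedge^dW_L$ as $(-1)^d$. Now apply Lemma \ref{action},
noting that its second case does occur, by \eqref{weil}.
\end{proof}

\subsection{Restriction from $\M/\Gamma$}

Let $[X]\in H^2(X,{\mathbb Z})$ be the positive generator, and let
$\eta_1,\ldots,\eta_{2g}$ be a basis of $H^1(X)$. Write
$$
c_2({\mathcal U})\,=\,[X]\otimes\kappa+\sum_{r=1}^{2g}\eta_r\otimes
\psi_r+1\otimes\lambda\, .
$$
The classes $\kappa$, $\psi_r$ and $\lambda$ have degrees $2$, $3$ and
$4$. They generate the ring $H^*(\M)$ \cite[Theorem 1]{Ne}, and
$\kappa=c_1(T\M)$ is ample \cite{Ra}. By (i) and (ii), the action of
$\Gamma$ preserves $\mathcal U$. It therefore fixes the generators,
and
$$
A(\cO)\,=\,H^*(\M/\Gamma)\,=\,H^*(\M)\, .
$$
Let $f:\cS(L)\to\M$ denote the inclusion.

\begin{proposition}\label{restr}
We have $f^*\kappa=8\theta_L$ and $f^*\psi_r=f^*\lambda=0$. In
particular, $\theta_L$ does not depend on the choice of loops.
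Moreover, $\int_{\cS(L)}\theta_L^n=n!$.
\end{proposition}

\begin{proof}
Collapsing a curve that cuts off the last handle gives a map
$X\to X'\vee X''$, where $X'$ has genus $n$ and $X''$ has genus one.
The holonomy of $V_{\rho_t}$ factors through
$\pi_1(X')*\pi_1(X'')$. So ${\mathcal U}|_{X\times T}$ is pulled back
from a bundle on $(X'\vee X'')\times T$, whose second Chern class can
be computed on the two pieces separately.

On $X''$ the holonomy does not depend on $t$. The bundle on
$X''\times T$ is thus pulled back from $X''$, and its $c_2$ vanishes.

On $X'\times T$, let $P$ be the Poincar\'e line bundle: it has
holonomy $t$ on $X'\times\{t\}$ and is trivialized over the base
point. If $a_r^*,b_r^*$ is the basis of $H^1(X')$ dual to the loops,
then
$$
c_1(P)\,=\,\pm\sum_{r=1}^n(a_r^*\otimes x_r+b_r^*\otimes y_r)\, ,
\qquad c_1(P)^2\,=\,-2[X']\otimes\theta_L\, .
$$
Conjugation by $z\in\Uone$ acts on
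${\mathbb H}_0={\mathbb R}\qi\oplus{\mathbb C}\qj$ as $1\oplus z^2$.
Hence our bundle on $X'\times T$ is
${\mathbb C}\oplus P^{2}\oplus P^{-2}$, and its $c_2$ is
$-4c_1(P)^2$. Altogether,
$$
c_2({\mathcal U})|_{X\times T}\,=\,8[X]\otimes\theta_L\, ,
$$
which gives the three restrictions. Finally,
$\theta_L^n=n!\,x_1y_1\cdots x_ny_n$ has integral $\pm n!$, and the
sign is positive because $\kappa$ is ample.
\end{proof}

\section{The class of a fixed point set}\label{sec-class}

Let $f_*:H^*(\cS(L))\to H^{*+4n}(\M)$ be the Gysin map.

\begin{proposition}\label{class}
The Poincar\'e dual of $\cS(L)$ is $f_*1=\lambda^n$.
\end{proposition}

\begin{proof}
Let $\pi:F=(R\times S^2)/\SO\to\M$ be the unit sphere bundle of
$V:={\mathcal V}|_{\{x_0\}\times\M}$. Let $\ell$ be the oriented
tangent bundle along its fibers, with Euler class $e$. Since
$\pi^*V=\ell\oplus{\mathbb R}$ and $\lambda=-p_1(V)$, we have
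$e^2=-\pi^*\lambda$. Also $\pi_*e=2$. Therefore
\begin{equation}\label{push}
\pi_*(e^{2n+1})\,=\,2(-1)^n\lambda^n\, .
\end{equation}

The fiber of $\ell$ at $[\rho,u]$ is the plane in $\mathbb H$
orthogonal to $1$ and $u$. The projection $q^\perp$ of a quaternion
$q$ to this plane vanishes exactly when $q$ commutes with $u$. So, by
Lemma \ref{normal}, the zero set of the section
$$
s[\rho,u]\,:=\,(B_g^\perp,A_1^\perp,B_1^\perp,\ldots,A_n^\perp,
B_n^\perp)
$$
of $\ell^{\oplus(2n+1)}$ is the disjoint union of the two tori
$Z_\pm=\{[\rho_t,\pm\qi]\mid t\in T\}$. The map $\pi$ takes each of
them diffeomorphically to $\cS(L)$, and we orient them accordingly. We
claim that $s$ vanishes transversally along both, with sign $(-1)^n$.
This gives $\pi_*(e^{2n+1})=2(-1)^nf_*1$, and the proposition then
follows from \eqref{push}.

\smallskip
\noindent\textit{Transversality.} The real codimension of $Z_\pm$ is
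$4n+2$, which is the rank of $\ell^{\oplus(2n+1)}$. So it suffices to
show that a vector in the kernel of $ds$ at $[\rho_t,\pm\qi]$ is
tangent to $Z_\pm$. Represent it by a variation $\dot\rho$ with $u$
held fixed. Then $\dot B_g$ lies in $\mathbb C$, and so do
$\dot A_r,\dot B_r$ for $r\leq n$. The first $2n$ entries thus move
tangentially to $T$, and the equation $A_gB_gA_g^{-1}=-B_g$ persists
to first order. Its real part gives ${\rm Re}\,\dot B_g=0$. As
$\dot B_g\in\mathbb C$ is also orthogonal to $B_g=\qi$, it is zero.
Then $\dot A_g$ anticommutes with $\qi$ and is orthogonal to
$A_g=\qj$, so $\dot A_g\in{\mathbb R}\qk$. An infinitesimal
conjugation by $\Uone$ removes $\dot A_g$ without affecting $u$ or the
other entries. Hence the vector is tangent to $Z_\pm$.

\smallskip
\noindent\textit{The sign.} Since $Z_\pm$ is connected, we may work
over the point $\rho=(1,\ldots,1,\qj,\qi)$. On the sphere
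$\pi^{-1}[\rho]$, the last $2n$ components of $s$ vanish identically.
The first is the gradient of the height function
$u\mapsto\langle u,\qi\rangle$, which has index $+1$ at both poles.
So the required sign is that of the isomorphism
\begin{equation}\label{nmap}
N\,\longrightarrow\,({\mathbb C}\qj)^{2n}\, ,\qquad
\dot\rho\,\longmapsto\,(\dot A_r^\perp,\dot B_r^\perp)_{r\leq n}\, ,
\end{equation}
where $N$ is the normal space of $\cS(L)$ with its complex
orientation. The orientation given to ${\mathbb C}\qj$ is immaterial,
since the number of copies is even.

The flat bundle $V_\rho$ is trivial on the open subsurface
$X^\circ\cong X'\setminus\{\text{point}\}$ formed by the first $n$
handles. Extension by zero,
$$
H^1(X',{\mathbb R})\otimes{\mathbb H}_0\,=\,H^1_c(X^\circ,V_\rho)
\,\longrightarrow\, H^1(X,V_\rho)\, ,
$$
preserves the nondegenerate cup product pairings. It is therefore
injective, and it is bijective because both sides have real dimension
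$6n$. By (iii), the vectors $\dot A_r,\dot B_r\in{\mathbb H}_0$,
$r\leq n$, are thus coordinates on $T_{[\rho]}\M$, and in them the
K\"ahler form is a nonzero multiple of
$\sum_r\langle d\dot A_r\wedge d\dot B_r\rangle$.

The $\qi$--components span the tangent space of $\cS(L)$. Its
orthogonal complement $N$ is given by $\dot A_r=p_r\qj+p_r'\qk$ and
$\dot B_r=q_r\qj+q_r'\qk$. On $N$ the K\"ahler form is a nonzero
multiple of $\sum_r(dp_r\wedge dq_r+dp'_r\wedge dq'_r)$, so its
$2n$--th power is a positive multiple of
$$
\bigwedge_{r=1}^n dp_r\wedge dq_r\wedge dp_r'\wedge dq_r'\,=\,
(-1)^n\bigwedge_{r=1}^n dp_r\wedge dp_r'\wedge dq_r\wedge dq_r'\, .
$$
Hence \eqref{nmap} has sign $(-1)^n$, as claimed.
\end{proof}

\section{The Chen--Ruan product}\label{sec-ring}

We recall the definition from \cite{CR}, writing ordinary cup products
by juxtaposition. Take $\alpha_1\in A(L_1)$ and $\alpha_2\in A(L_2)$.
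Put $L_3=L_1\otimes L_2$ and ${\mathbf S}=\cS(L_1)\cap\cS(L_2)$. Then
$\alpha_1\star\alpha_2$ is the unique element of $A(L_3)$ such that
\begin{equation}\label{prod}
\int_{\cS(L_3)}(\alpha_1\star\alpha_2)\,\alpha_3\,=\,
\int_{\mathbf S}\alpha_1\alpha_2\alpha_3\,c_{\rm top}({\mathcal F})
\end{equation}
for all $\alpha_3\in A(L_3)$. (The orbifold integrals of \cite{CR}
carry a factor $1/|\Gamma|$ on each side, which we have cancelled.)
The obstruction bundle $\mathcal F$ has complex rank
$$
\dim_{\mathbb C}{\mathbf S}-3n+\iota(L_1)+\iota(L_2)+\iota(L_3)
$$
\cite[proof of Theorem 4.1.5]{CR}. The number of nontrivial elements
among $L_1,L_2,L_3$ is $0$, $2$ or $3$. By Corollary \ref{shift} and
Proposition \ref{inter}, a nonempty $\mathbf S$ has dimension $3n$,
$n$ or $0$ respectively. The rank is zero each time, so
$c_{\rm top}({\mathcal F})=1$.

Let $1_L\in A(L)$ denote the unit of $H^*(\cS(L))$.

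\begin{theorem}\label{main}
As a graded vector space,
$$
H^*_{CR}(\M/\Gamma)\,=\,H^*(\M)\,\oplus\bigoplus_{L\neq\cO}\
\bigoplus_{m=0}^n\bigwedge\nolimits^{2m}W_L\, ,
$$
where $\bigwedge^{2m}W_L$ has dimension $\binom{2g-2}{2m}$ and is
placed in degree $2m+2g-2$. On $H^*(\M)$ the product $\star$ is the
cup product. For distinct nontrivial $L,L'\in\Gamma$, the other
products of homogeneous classes are as follows.
\begin{itemize}
\item[a)] Let $\alpha_1,\alpha_2\in A(L)$ have exterior degrees adding
up to $2m$. If $m>n$, then $\alpha_1\star\alpha_2=0$. Otherwise,
define $c\in\mathbb Q$ by
$\alpha_1\alpha_2\theta_L^{n-m}=c\,\theta_L^n$. Then
$$
\alpha_1\star\alpha_2\,=\,\frac{c}{8^m}\,\kappa^m\lambda^n\, .
$$

\item[b)] Let $\alpha_1\in A(L)$ and $\alpha_2\in H^*(\M)$. Then
$$
\alpha_1\star\alpha_2\,=\,\alpha_2\star\alpha_1\,=\,
\alpha_1\,f^*\alpha_2\, ,
$$
where $f^*$ is the ring homomorphism with $f^*\kappa=8\theta_L$ and
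$f^*\psi_r=f^*\lambda=0$.

\item[c)] Let $\alpha_1\in A(L)$ and $\alpha_2\in A(L')$. Then
$\alpha_1\star\alpha_2=0$ if $\mu(L,L')=0$, or if either factor has
positive exterior degree. If $\mu(L,L')\neq0$, then
$$
1_L\star1_{L'}\,=\,\frac{4^n}{n!}\,\theta_{L\otimes L'}^n\, .
$$
\end{itemize}
\end{theorem}

The additive statement is Corollary \ref{shift} together with Section
\ref{sec-coh}, and the statement about $H^*(\M)$ is immediate from
\eqref{prod}. We prove the three cases in turn.

\subsection{Case $a)$}

Here \eqref{prod} says that
$\alpha_1\star\alpha_2=f_*(\alpha_1\alpha_2)$, which is zero if $m>n$.
Suppose that $m\leq n$. By Proposition \ref{restr}, the image of $f^*$
is spanned by the powers of $\theta_L$. By the choice of $c$, the
class $\alpha_1\alpha_2-c\,\theta_L^m$ pairs to zero with all of them.
Poincar\'e duality on $\M$ shows that it is killed by $f_*$. The
projection formula and Proposition \ref{class} now give
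$$
\alpha_1\star\alpha_2\,=\,c\,f_*(\theta_L^m)\,=\,
\frac{c}{8^m}\,\kappa^mf_*1\,=\,\frac{c}{8^m}\,\kappa^m\lambda^n\, .
$$

\subsection{Case $b)$}

Here ${\mathbf S}=\cS(L_3)=\cS(L)$, so \eqref{prod} gives
$\alpha_1\star\alpha_2=\alpha_1f^*\alpha_2$. The other order gives the
same class, because $\alpha_1$ has even degree. The values of $f^*$
are those of Proposition \ref{restr}.

\subsection{Case $c)$}

By Proposition \ref{inter}, the right side of \eqref{prod} vanishes if
$\mu(L,L')=0$. Otherwise it is $4^n$ times the product of the
components of $\alpha_1,\alpha_2,\alpha_3$ in exterior degree zero. So
a factor of positive exterior degree gives zero, while
$1_L\star1_{L'}$ is $4^n$ times the class of a point of
$\cS(L\otimes L')$. By Proposition \ref{restr}, the class of a point
is $\theta_{L\otimes L'}^n/n!$. This proves Theorem \ref{main}.\qed

\subsection{Comparison with the earlier formulas}\label{sec-comp}

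Nothing in this subsection is used above. The graded vector space, the
rule $\alpha_1\star\alpha_2=\alpha_1f^*\alpha_2$, and Case $c)$ agree
with \cite{BP1}. The last is written there as $\Omega'/4$, where
$\Omega'$ has orbifold integral one and so is $2^{2g}$ times the class
of a point. There are two differences.

First, $f^*\kappa$ is expressed in \cite{BP1} through the double cover
$\gamma:Y\to X$ defined by $L$. The line bundles on $Y$ whose direct
image has determinant $\xi$ form two translates of the Prym variety,
and $\gamma_*$ maps each isomorphically onto $\cS(L)$ \cite{NR}. Thus
$W_L$ is the first cohomology of the Prym variety. Let $\Theta$ be the
restriction to one translate of the theta class of $\text{Pic}^1(Y)$.
Let $\mathcal L$ be a Poincar\'e bundle on $Y\times\cS(L)$, and let
$\delta$ be the component of $c_1({\mathcal L})$ in
$H^1(Y)\otimes W_L$. Then $\delta^2=-2[Y]\otimes\Theta$, and the
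covering involution $\sigma$ sends $\delta$ to $-\delta$. Since
$\gamma^*\gamma_*{\mathcal L}={\mathcal L}\oplus\sigma^*{\mathcal L}$,
the class $c_2({\mathcal U})$ pulls back to
$$
-(c_1({\mathcal L})-\sigma^*c_1({\mathcal L}))^2\,=\,-4\delta^2\,=\,
8[Y]\otimes\Theta\, .
$$
As $\gamma^*[X]=2[Y]$, we get $f^*\kappa=4\Theta$, in place of the
value $2\Theta$ in \cite[Proposition 6.1]{BP1}. In view of Proposition
\ref{restr} this means that $\Theta=2\theta_L$, so $\theta_L$ is the
principal polarization of the Prym variety \cite{Mu}.

Second, consider Case $a)$. It is shown in \cite{BP1}, as it is here,
that $\alpha_1\star\alpha_2$ pairs to zero with the ideal generated by
$\lambda$ and the $\psi_r$. The product is then taken there to be a
multiple of a power of $\kappa$. This is valid for $g=2$, where the
powers of $\kappa$ span the even cohomology. It fails for every
$g\geq3$. Indeed, $1_L\star1_L=f_*1$ is a nonzero class of degree $4n$
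annihilated by $\lambda$. On the other hand, by \cite[(29)]{Th1} the
number $\int_{\M}\kappa^{3n-2}\lambda$ is a nonzero multiple of
$2^{2n-2}-2$ times the $(2n-2)$--th Bernoulli number, so it does not
vanish. Since $3n-2\geq2n$, it follows that $\kappa^{2n}\lambda\neq0$.
Hence $1_L\star1_L$ is not a multiple of $\kappa^{2n}$.

The same formula of Thaddeus gives
$\int_{\M}\kappa^n\lambda^n=8^n\,n!$. This is an independent check on
the constant in Proposition \ref{restr} and on the sign in Proposition
\ref{class}.

\end{document}
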